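\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\brl}{brloc}
\DeclareMathOperator{\dc}{dc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\baselineskip 13pt

\title{A short proof of Cigna's formula for the Euler class of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $\mc B$ be a cooriented branched surface whose exterior is a union of product balls. Cigna showed that a certain weighting $\Gamma_m(\mc B)$ of its dual graph is a cycle, Poincar\'e dual to the relative Euler class of any foliation $\mc F$ carried by $\mc B$. We give a shorter proof, over the integers and in the same generality. A generic section of $T\mc F$ that follows the maw direction vanishes on a link, and pushing this link onto the dual graph produces $\Gamma_m(\mc B)$.
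\end{abstract}

\maketitle

\section{Introduction}

The Euler class is the basic homological invariant of a cooriented foliation of a $3$-manifold. This note gives a short proof of a formula that reads it off a branched surface.

Let $\mc F$ be a cooriented foliation of a compact oriented $3$-manifold $M$, transverse to the boundary. Its \emph{relative Euler class} $e(\mc F)\in H^2(M,\partial M;\Z)$ obstructs the extension of an outward-pointing section of $T\mc F|_{\partial M}$ to a section without zeroes. For taut $\mc F$, Thurston \cite{Thu86} proved that $|\langle e(\mc F),[S]\rangle|\le|\chi(S)|$ whenever $S$ is a properly embedded oriented surface with no sphere or disk components. Computing $e(\mc F)$ thus gives lower bounds for the Thurston norm; see \cite{Cig26b} for applications.

\bigskip

In practice, a foliation is often specified by a branched surface $\mc B$ that carries it. Give the edge dual to each sector $s$ of $\mc B$ the weight $\chi(s)-\frac12\dc(s)$, where $\dc(s)$ counts the corners of $s$ at which the branching direction switches between inward and outward. The resulting $1$-chain is Cigna's \emph{maw dual graph} $\Gamma_m(\mc B)$.

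\begin{theorem}[{Cigna \cite[Theorem 1.2]{Cig26a}}]\label{thm: intro}
Suppose that the exterior of a cooriented branched surface $\mc B\subset M$ is a union of product balls, and that $\mc B$ carries a foliation $\mc F$. Then $\Gamma_m(\mc B)$ is a cycle, and its class in $H_1(M;\Z)$ is Poincar\'e dual to $e(\mc F)$.
\end{theorem}

The original proof builds a cell structure on $M$ out of $\mc B$, evaluates an obstruction cochain by doubling the sectors, and shows by a separate argument that $\Gamma_m(\mc B)$ is a cycle. We avoid these three steps. We start from a link that is dual to $e(\mc F)$, namely the zero set of a section, and homotope it onto the dual graph. What arrives there is automatically a cycle in the right class. Its weights are found by following a single angle around the boundary of each sector.

The tools are classical, and the interpretation of the weights as indices of the maw vector field is not ours. It underlies \cite{Cig26a}, and for disk sectors it appears in the work of Benedetti and Petronio on branched spines \cite{BP97,BP98}. Related formulas are due to Lackenby \cite{Lac00} and Dunfield \cite{Dun20}. Our contribution is the shorter route to the general statement.

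\bigskip

\noindent\textbf{Structure of the paper.} Section \ref{sec: branched} fixes the definitions, and Section \ref{sec: euler} states the two textbook theorems that we use. Section \ref{sec: maw} contains the proof, which relies on no result of \cite{Cig26a}. Section \ref{sec: previous} compares it with earlier arguments.

\bigskip

\noindent\textbf{Notation.} Throughout, $M$ is a smooth compact oriented $3$-manifold whose boundary is empty or a union of tori. Homology has integer coefficients. Cooriented surfaces are oriented using the orientation of $M$, and $C\cdot s$ is the algebraic intersection number of a $1$-cycle $C$ with a surface $s$. For a vector field $X$ with isolated zeroes on a compact surface, $\iota_X$ is the sum of their indices.

\section{Foliations and branched surfaces}\label{sec: branched}

We work in the setting of \cite[Section 2]{Cig26a}. Foliations are cooriented and transverse to $\partial M$, and have continuous tangent plane fields.

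\begin{definition}[Branched surface]
A \emph{branched surface} is a compact set $\mc B\subset M$ locally modelled on open subsets of
\[
\{z=0\}\cup\{z=f(x)\}\cup\{z=-g(y)\}\ \text{ in }\R^3,
\qquad\text{or}\qquad
\{z=0\}\cup\{z=f(x)\}\ \text{ in }\{y\ge0\},
\]
where $f,g\ge0$ are smooth and vanish exactly on $[0,\infty)$. It is \emph{cooriented} if its tangent planes are continuously cooriented.

The nonmanifold points form the \emph{branching locus} $\brl(\mc B)$. This is a union of \emph{branch curves}, which are transverse to $\partial M$ and cross transversely within $\mc B$ at \emph{triple points}. The \emph{maw direction} along a branch curve is the side towards which the sheets merge. We also fix a normal direction on each component of $\partial M$, and use it as the maw direction along $\partial\mc B$.

A \emph{sector} is the metric completion of a component of $\mc B-\brl(\mc B)$. It is a compact connected surface whose boundary consists of smooth \emph{sides} meeting at \emph{corners}. In the models every corner is a quadrant, so its interior angle lies strictly between $0$ and $\pi$. Along any one side, the maw direction is always inward or always outward.
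\end{definition}

\begin{definition}[Exterior and carried foliations]
Let $\mc B$ be cooriented, and let $N(\mc B)$ be a regular neighbourhood fibred by oriented intervals positively transverse to $\mc B$. Fibres that meet $\partial M$ lie in $\partial M$. The \emph{exterior} of $\mc B$ is the closure of $M-N(\mc B)$, a deformation retract of $M-\mc B$.

A component of the exterior is a \emph{product ball} if it has the form $D^2\times[0,1]$, where $D^2\times\{0,1\}$ is the part of its boundary transverse to the fibres, and the fibres point upward there. When all components are product balls, $\mc B$ \emph{carries} (or \emph{fully carries}) a foliation $\mc F$ if, after an isotopy, $\mc F$ is positively transverse to the fibres of $N(\mc B)$ and is horizontal in each ball.
\end{definition}

\section{Euler classes of plane bundles}\label{sec: euler}

We use the standard description of the Euler class by the zeroes of a section.

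\begin{theorem}\label{thm: zero set}
Let $E\to M$ be a smooth oriented plane bundle. Let $X$ be a smooth section that is transverse to the zero section and has no zeroes on $\partial M$. Orient the link $Z=X^{-1}(0)$ so that an oriented transverse surface meets $Z$ positively exactly where $dX$ maps its tangent plane to the fibre of $E$ preserving orientation. Then $[Z]\in H_1(M)$ is Poincar\'e dual to the Euler class of $E$ relative to $X|_{\partial M}$.
\end{theorem}

Indeed, the relative Euler class and the dual of $[Z]$ are both the pull-back of the Thom class under $X\colon(M,\partial M)\to(E,E-0)$. See \cite[\S\S9 and 12]{MS74} and \cite[VI.11--12]{Bre93}.

\subsection{The Poincar\'e--Hopf Theorem}

\begin{theorem}\label{thm: PH}
Let $S$ be a compact oriented Riemannian surface with smooth boundary, and let $X$ be a vector field with isolated zeroes, none on $\partial S$. Let $\theta$ be the angle from the positive tangent of $\partial S$ to $X$, and let $\Delta\theta$ be its total change around $\partial S$. Then
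\[
\iota_X=\chi(S)+\frac{\Delta\theta}{2\pi}.
\]
\end{theorem}

The most familiar case is that of a field $Y$ equal to the outward normal on $\partial S$, for which $\iota_Y=\chi(S)$ \cite[\S6]{Mil65}. The general case follows by viewing $TS$ as a complex line bundle. By the argument principle, $X/Y$ has winding number $\iota_X-\iota_Y$ along $\partial S$, and its argument there differs from $\theta$ by a constant.

\subsection{Euler classes of foliations}\label{sec: E}

Suppose that $\mc B$ carries $\mc F$. Take a smooth vector field $v$ on $M$, tangent to $\partial M$ and positively transverse to both $\mc F$ and $\mc B$. Such a field is given by the fibres near $\mc B$ and exists locally elsewhere, so a partition of unity provides one. Put
\[
E=TM/\R v.
\]
The quotient map identifies $T\mc F$ with $E$, which orients $E$. It also identifies $Ts$ with $E|_s$ for every sector $s$, preserving orientations. Since $v$ is tangent to $\partial M$, it makes sense for a vector of $E|_{\partial M}$ to point out of or into $M$, and both identifications respect this. A half-turn of the fibres is a homotopy from an inward section to an outward one. Hence $e(\mc F)$ is the Euler class of $E$ relative to any section transverse to $\partial M$.

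\section{The maw dual graph}\label{sec: maw}

We shall choose a section of $E$ whose zero set crosses each sector the prescribed number of times, and then push that zero set onto the dual graph. We begin with the numbers, as defined in \cite{Cig26a}.

\begin{definition}[Maw Euler characteristic]
A corner of a sector $s$ is \emph{double} if the maw direction is inward along one of its two sides and outward along the other. With $\dc(s)$ the number of double corners, set
\[
\chi_m(s)=\chi(s)-\tfrac12\dc(s).
\]
\end{definition}

\begin{lemma}\label{lemma: index}
Let $X$ be a vector field with isolated zeroes on a sector $s$ of a cooriented branched surface. Suppose that along every side, endpoints included, $X$ is transverse and points in the maw direction. Then $\iota_X=\chi_m(s)$.
\end{lemma}

\begin{proof}
Round off each corner by a very short arc, and follow the angle $\theta$ of Theorem \ref{thm: PH} continuously around each boundary circle. Along a side, $\theta$ is never a multiple of $\pi$. So the integer $\lfloor\theta/\pi\rfloor$ is constant there: even if $X$ points in, and odd if $X$ points out.

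Across a rounded corner, the tangent turns left by nearly the exterior angle while $X$ is nearly constant. Thus $\theta$ decreases by an amount strictly between $0$ and $\pi$, and $\lfloor\theta/\pi\rfloor$ drops by $0$ or $1$. By parity, it drops by $1$ exactly at the double corners. The change of $\theta$ around each circle is a multiple of $2\pi$, so $\Delta\theta=-\pi\dc(s)$. Now apply Theorem \ref{thm: PH}.
\end{proof}

\begin{definition}[Maw dual graph]
The \emph{dual graph} $\Gamma(\mc B)\subset M$ has a vertex in each component of $M-\mc B$ and an edge $a(s)$ for each sector $s$. The edge $a(s)$ meets $\mc B$ once, crossing the interior of $s$ positively. The \emph{maw dual graph} is the $1$-chain
\[
\Gamma_m(\mc B)=\sum_s\chi_m(s)\,a(s).
\]
\end{definition}

Call a $1$-cycle in the interior of $M$ \emph{generic} if it is supported on a graph that misses $\brl(\mc B)$ and meets $\mc B$ only in transverse crossings. The next statement contains Theorem \ref{thm: intro}, as well as its more flexible form \cite[Theorem 4.5]{Cig26a}.

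\begin{theorem}\label{thm: main}
Let $\mc B\subset M$ be a cooriented branched surface that carries a foliation $\mc F$ and whose exterior is a union of product balls. Then $\Gamma_m(\mc B)$ is a cycle Poincar\'e dual to $e(\mc F)$. So is every generic cycle $\Gamma$ with $\Gamma\cdot s=\chi_m(s)$ for all sectors $s$.
\end{theorem}

\begin{proof}
\emph{The link.} Choose a smooth section $X$ of $E$ that is transverse to the branch curves, pointing in the maw direction, and transverse to $\partial M$, pointing in the chosen normal direction. At any point this asks $X$ to lie in at most two open half-planes, and when there are two, their boundary lines are distinct. The requirement is therefore open, convex and locally satisfiable, so $X$ exists by a partition of unity. After a small perturbation, $X$ and its restrictions to the sectors are transverse to the zero section.

The zero set $Z$ of $X$ is a generic cycle, and it is dual to $e(\mc F)$ by Theorem \ref{thm: zero set}. Its crossings with a sector $s$ are the zeroes of the vector field $X|_s$, and the sign of each crossing is the index of that zero. Lemma \ref{lemma: index} gives
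\begin{equation}\label{eq: crossings}
Z\cdot s=\chi_m(s)\qquad\text{for every sector }s.
\end{equation}

\emph{The homotopy.} Let $C$ be any generic cycle, written as a sum of loops. Sectors are connected, so we can drag each crossing of $C$ with a sector $s$ along $s$, creating no new crossings, until it runs along a short segment of $a(s)$. The rest of $C$ consists of paths and loops in the components of $M-\mc B$, which are simply connected. Contract these loops, and homotope these paths into $\Gamma(\mc B)-\mc B$ with their endpoints fixed. We obtain closed edge paths that traverse $a(s)$ once for each crossing with $s$, in the direction given by its sign. Hence
\begin{equation}\label{eq: push}
\sum_s(C\cdot s)\,a(s)\quad\text{is a cycle homologous to }C.
\end{equation}

For $C=Z$, this chain is $\Gamma_m(\mc B)$ by \eqref{eq: crossings}. So $\Gamma_m(\mc B)$ is a cycle dual to $e(\mc F)$. For $C=\Gamma$, the chain is again $\Gamma_m(\mc B)$, so $\Gamma$ represents the same class.
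\end{proof}

\begin{remark}
The argument uses less than the hypotheses provide.
\begin{itemize}
\item The foliation serves only to supply the field $v$. If the exterior is a union of product balls, a nowhere-zero field tangent to $\partial M$ and positively transverse to $\mc B$ is obtained by continuing the fibres of $N(\mc B)$ vertically through the balls. Thus $\Gamma_m(\mc B)$ is a cycle even when $\mc B$ carries no foliation, which recovers \cite[Lemma 4.4]{Cig26a}.

\item Given $v$, the complementary regions matter only in \eqref{eq: push}. If they are not simply connected, discarding a loop or rerouting a path in one of them changes $[C]$ by a class from $H_1(M-\mc B)$. So $\Gamma_m(\mc B)$ is still a cycle, and it is dual to the relative Euler class of $E$ modulo the image of $H_1(M-\mc B)\to H_1(M)$. For instance, the branched surface used for the Whitehead link in \cite[Section 5]{Cig26a} has as its exterior a solid torus with null-homologous core. The formula applies to it directly, without the extra disk inserted there.
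\end{itemize}
\end{remark}

\section{Previous work on graphs and Euler classes}\label{sec: previous}

\subsection{The cellular proof}

Cigna's proof and ours both rest on the Poincar\'e--Hopf Theorem and on the equality $\iota_X=\chi_m(s)$. They differ in three places.

First, the obstruction cochain in \cite[Theorem 4.5]{Cig26a} needs $2$-cells. The sectors are therefore shown to be planar and cut into disks, and the maw field is adjusted and extended over the cutting arcs. A link can be intersected with a sector of any topological type, so we cut nothing.

Second, \cite[Lemma 4.2]{Cig26a} computes the index by inserting a new side at each double corner, making the field tangent to it, and doubling the sector along these sides. Lemma \ref{lemma: index} leaves the field unchanged and counts its half-turns.

Third, the cycle condition is proved in \cite[Lemma 4.4]{Cig26a} by further index computations on the top and bottom of each product ball. Here it holds because $Z$ is closed. The homotopy that we use is the usual one for moving loops into a dual graph; it also appears, for a different purpose, in \cite[Lemma 7.1]{Cig26a}.

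\subsection{Branched spines and triangulations}

The sectors of a branched standard spine are disks. In that setting, Benedetti and Petronio \cite{BP97,BP98} represent the Euler class by the cochain $1-n/2$, where $n$ counts the tangencies of the maw field with the boundary of a sector. Muramatsu, Suzuki and Taguchi \cite{MST24} describe this cochain by assigning a negative half-turn to each tangency. Lemma \ref{lemma: index} is the same count on an arbitrary sector. It is an instance of Poincar\'e's computation of the index from tangencies, generalised by Morse \cite{Mor29}.

Dunfield \cite[Theorem 9.2]{Dun20} obtained the corresponding cochain for foliar orientations of one-vertex triangulations, and Lackenby \cite{Lac00} used the dual graph of a taut ideal triangulation in place of the Euler class. Both constructions are related to $\Gamma_m(\mc B)$ in \cite[Section 6]{Cig26a}. Finally, representing the Euler class of $TM/\R v$ by a link and intersecting it with surfaces transverse to $v$ is a familiar method in the study of flows; see for example \cite{DR19}.

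\end{document}
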